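\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\sss}{S^1\times S^3}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\var}{var}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{A Levine--Tristram invariant for knotted surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ruberman defined a Levine--Tristram invariant for essential tori in a homology $\sss$. We extend it to all null-homologous oriented surfaces in any closed oriented $4$-manifold with a primitive first cohomology class. The extension is the signature function of a canonical nonsingular Seifert form. We also determine which functions occur for essential surfaces in a homology $\sss$. The answer involves ramification at the prime $2$.
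\end{abstract}
\maketitle

\section{Introduction}
For a real bilinear form $A$ and $\alpha\in S^1$, let $A_\alpha$ be the Hermitian form $(1-\alpha)A+(1-\bar\alpha)A^T$. If $A$ is a Seifert form of a link $L\subset Y$, the signature of $A_\alpha$ is the Levine--Tristram invariant $\sigma_\alpha(Y,L)$ \cite{levine,tristram}. Ruberman \cite{ruberman} found a $4$-dimensional counterpart for a locally flat torus in a homology $\sss$ that carries the first homology. It recovers the knot invariant for products, up to averaging at the jumps, and it changes sign with the orientation or the homology orientation.

We remove the hypotheses on the genus, on the number of components, on the first homology of the surface, and on the homology of the ambient manifold. No averaging is needed. Let $X$ be a closed connected oriented topological $4$-manifold with a primitive class $\gamma\in H^1(X;\Z)$. A \emph{surface} $F\subset X$ is nonempty, closed, oriented and locally flat, and may be disconnected. As for links, we assume that $F$ is null-homologous and fix a \emph{Seifert class}, meaning a class $\eta\in H^1(X-F;\Z)$ equal to $1$ on every meridian. Only $\eta$ modulo $\gamma$ will matter. In a homology $\sss$, therefore, every surface is allowed and no choice of $\eta$ is involved.

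\begin{introthm}\label{T:main}
Every surface $F\subset X$ determines a finite-dimensional rational vector space $S(X,F)$ with a nonsingular bilinear form $\theta$. The integers $\sigma_\alpha(X,F)=\sign\theta_\alpha$ have the following properties.
\begin{enumerate}
\item If $L$ is a link with a Seifert class in a closed connected oriented $3$-manifold $Y$, then $\sigma_\alpha(S^1\times Y,S^1\times L)=\sigma_\alpha(Y,L)$ for every $\alpha\in S^1$, including the roots of the Alexander polynomial.
\item They change sign if $X$ is replaced by $-X$, or $\gamma$ by $-\gamma$.
\item For the tori of \cite{ruberman}, $\sigma_\alpha(X,F)$ is Ruberman's $\rho$ invariant whenever $\alpha$ has prime-power order. At every $\alpha$, the mean of the one-sided limits is his averaged invariant.
\end{enumerate}
\end{introthm}

The invariant has a geometric characterization. Let $(X_\gamma,F_\gamma)$ be the infinite cyclic cover determined by $\gamma$. A \emph{cross-section} $(Y,L)$ is a closed connected $3$-manifold $Y\subset X_\gamma$ that separates the two ends and meets $F_\gamma$ transversally in $L$. It \emph{lies in $X$} if it projects injectively to $X$. A link also has a nonsingular form $S(Y,L)$, defined in Section~\ref{S:form}. For a knot in a homology sphere, its dimension is the degree of the Alexander polynomial.

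\begin{introthm}\label{T:min}
Every cross-section satisfies $\dim S(Y,L)\ge\dim S(X,F)$. If equality holds, the two forms are isometric, and $\sigma_\alpha(Y,L)=\sigma_\alpha(X,F)$ for all $\alpha$. Equality is attained if $b_2(X)=0$. For arbitrary $X$ it is attained after one connected sum with $S^2\times S^2$ away from $F$, which does not change $S(X,F)$.
\end{introthm}

We call a cross-section \emph{minimal} if equality holds. Ruberman's construction uses an arbitrary cross-section, and the next result gives the exact range in which that is possible. Call $\alpha$ an \emph{Alexander root} if it is a root of some $g\in\Z[t]$ with $g(1)=\pm1$.

\begin{introthm}\label{T:tori}
Let $X$ be a rational homology $\sss$, and suppose that $\gamma$ is nonzero on each component of $F$.
\begin{enumerate}
\item If all components are tori, then some minimal cross-section lies in $X$, and each cross-section has $\sigma_\alpha(Y,L)=\sigma_\alpha(X,F)$ for all but finitely many $\alpha$. If $X$ is an integral homology $\sss$, this equality holds whenever $\alpha$ is not an Alexander root. At each Alexander root it fails for some cross-section of some torus in $\sss$.
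\item If some component has genus at least $2$, then for each $k\in\Z$ there is a cross-section with $\sigma_\alpha(Y,L)=\sigma_\alpha(X,F)+k$ for all $\alpha\ne1$.
\end{enumerate}
\end{introthm}

Finally, call a connected surface in a homology $\sss$ \emph{essential} if $H_1(F;\Z)\to H_1(X;\Z)$ is onto. In the next statement, step functions that agree off a finite set are identified.

\begin{introthm}\label{T:range}
Let $\phi\colon S^1\to\Z$ be a step function, with jump $2j(\omega)$ at $\omega$. Then $\phi$ is the signature function of an essential surface in a homology $\sss$ if and only if
\begin{enumerate}
\item $\phi$ takes even values and $\phi(\bar\alpha)=\phi(\alpha)$;
\item $j$ is supported on algebraic numbers, and has the same parity at Galois conjugate points of $S^1$;
\item $j(\omega)$ is even whenever $\Q(\omega)/\Q(\omega+\bar\omega)$ is ramified at a prime above $2$.
\end{enumerate}
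The surface can be taken to be smooth. It can be taken to be a torus if $j$ is odd only at roots of polynomials $f\in\Z[t]$ with $f(1)$ odd.
\end{introthm}

For example, Ruberman's invariant can jump by $2$ at $e^{2\pi i/3}$, but it cannot do so at $i$. We do not know whether tori realize all the functions in Theorem~\ref{T:range}. Nor do we know whether a minimal cross-section can always be found in $X$ itself in case (2) of Theorem~\ref{T:tori}.

\subsection{Motivation and earlier work}
Echeverria \cite{echeverria} defined a gauge-theoretic invariant of essential tori and asked for a topological one resembling the Levine--Tristram invariant. Ruberman's invariant answered that question, and Ma \cite{ma} compared the two. Ruberman uses Milnor's duality theorem \cite{milnor} to show that a $\rho$ invariant of a cross-section does not depend on the cross-section. By Theorem~\ref{T:tori}(2), this approach cannot work in higher genus.

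We work instead in the $\Z^2$ cover of the exterior. Its cohomology may have infinite dimension, but a cup product evaluated on a compact surface has finite rank. The idea of dividing by the radical of such a pairing is due, for infinite cyclic covers, to Neumann \cite{neumann}. We combine it with the variation map, familiar from fibered links \cite{kauffman}. For classical knots, reduction to a nonsingular Seifert form goes back to Trotter \cite{trotter}. The form $S(X,F)$ is analogous to the Farber--Levine pairing of a $2$-knot \cite{farber,levine:modules}, with $\Q[t^{\pm1}]$ in place of $\Z$. Theorem~\ref{T:min} is in the spirit of Farber's minimal Seifert manifolds in high dimensions \cite{farber:min}, and our notion of cross-section follows \cite{levine-ruberman}.

The role of Alexander roots in concordance was established by Cha--Livingston \cite{cha-livingston} and Nagel--Powell \cite{nagel-powell}. Theorem~\ref{T:range} is modeled on Livingston's characterization of the signature functions of knots \cite{livingston}. The Galois condition appears there too, but for knots the jumps are confined to Alexander roots.

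\subsection{Notation and conventions}
Coefficients are rational unless indicated. Put $\Lambda=\Q[t^{\pm1}]$ and $R=\Lambda[s^{\pm1}]$, with the involution that inverts $s$ and $t$. Let $z=(1-t)(1-t^{-1})$. The symmetric elements of $\Lambda$ and $\Q(t)$ form $\Q[z]$ and $\Q(z)$. The degree of a Laurent polynomial is the difference of its extreme exponents, and $\deg(f/g)=\deg f-\deg g$.

We write $E$, $N$ and $M$ for the exteriors of $F\subset X$, $F_\gamma\subset X_\gamma$ and $L\subset Y$. A tilde denotes the $\Z$ cover determined by $\eta$. The covering translations for $\gamma$ and $\eta$ are $s$ and $t$, so
\[
H_*(\wt N)=H_*(N;\Lambda)=H_*(E;R).
\]
We picture $s$ as moving to the right. A cross-section is oriented as the boundary of its left side, and $N_+$ denotes the part of $N$ to its right. The class $\eta$ trivializes the normal circle bundle of $F$.

From \cite{freedman-quinn} we use topological transversality, existence and uniqueness of normal bundles, and the fact that connected noncompact $4$-manifolds are smoothable. Two elementary facts will be used several times.
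\begin{itemize}
\item If a finite free chain complex over a domain becomes exact in degree $i$ under a homomorphism to a field, then its $i$th homology is torsion. Indeed, ranks of matrices can only drop under specialization.
\item The intersection form of the cover determined by $\gamma$ is the coefficient of $s^0$ in the equivariant form. It therefore vanishes if $H_2$ is a torsion module.
\end{itemize}
In particular, the intersection form of $X_\gamma$ vanishes if $b_2(X)=0$.

\section{Infinite cyclic coverings and Seifert forms}\label{S:form}
Let $L\subset Y$ be a link, possibly empty, with a Seifert class $\eta$. Let $\Sigma$ be a Seifert surface dual to $\eta$. The Seifert form $A(x,y)=\lk(x,y^+)$ is defined on
\[
H_\Sigma=\ker[H_1(\Sigma)\to H_1(Y)],
\]
and we put $\sigma_\alpha(Y,L)=\sign A_\alpha$. In a homology sphere this is the classical definition. The usual $4$-dimensional interpretation holds in general, and shows that the choice of $\Sigma$ is immaterial. Write $\sign_\alpha$ for the signature with coefficients $\C_\alpha$, on which a loop $c$ acts by $\alpha^{\eta(c)}$.

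\begin{lemma}\label{L:cob}
Let $W$ be a compact oriented $4$-manifold and $G\subset W$ a properly embedded surface with a Seifert class. If $\partial(W,G)=(Y,L)$, with $Y$ not necessarily connected, then for $\alpha\ne1$
\[
\sigma_\alpha(Y,L)=\sign_\alpha(W-G)-\sign(W).
\]
\end{lemma}
\begin{proof}
First let $W_0$ be any $4$-manifold bounded by $Y$, and let $G_0$ be $\Sigma$ pushed into a collar. Cutting the exterior of $G_0$ in the collar along the trace of the push gives $Y\times I$ again. By the Mayer--Vietoris sequence, the twisted second homology of this exterior, modulo the image of the inner copy of $Y$, is $H_\Sigma\otimes\C$. The class corresponding to $x$ is carried by a chain in $Y\times I$ with boundary $x^+-\alpha x^-$. Intersection numbers of these chains are the linking numbers of their boundaries. They give the form $A_\alpha$, exactly as in the classical calculation; see the proof of \cite[Lemma 5.4]{cot}. Novikov additivity now proves the lemma for $(W_0,G_0)$.

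The right side of the formula is additive when $(W,G)$ is glued to $-(W_0,G_0)$, because the corner $L\times S^1$ is $\C_\alpha$-acyclic \cite{wall}. It remains to see that it vanishes for a closed pair. Replace $G\times D^2$ by $Q\times S^1$, where $Q$ is a union of handlebodies. The resulting closed manifold has signature $\sign(W)$ and twisted signature $\sign_\alpha(W-G)$. These agree, since $\Omega_4^{\rm Top}(S^1)=\Omega_4^{\rm Top}$.
\end{proof}

\subsection{The nonsingular Seifert form}
Let $(Z,B)$ stand for $(M,L)$, for $(N,F_\gamma)$, or for the part of $(N,F_\gamma)$ to the right of a cross-section. The normal circle bundle of $B$ is covered in $\wt Z$ by a bundle with fiber $\R$. Attach to $\wt Z$ the mapping cylinder of the projection of this bundle to $B$. The result is a space $\wh Z\simeq\wt Z$ on which $t$ acts, fixing $B$ pointwise. For a cocycle $v$, the cocycle $t^*v-v$ vanishes on $B$. This defines the variation map
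\[
\var\colon H^1(\wh Z)\to H^1(\wh Z,B).
\]

A lift of $\Sigma$ gives a class $[\Sigma]\in H_2(\wh M,L)$. It is the image of the fundamental class under the connecting homomorphism $H_3(M,\partial M)\to H_2(\wt M,\partial\wt M)$ of Milnor's exact sequence, so it does not depend on $\Sigma$. For the other spaces $Z$, push this class forward from any cross-section contained in $Z$. Any two cross-sections are homologous, so by naturality $[\Sigma]\in H_2(\wh Z,B)$ is well defined. Put
\begin{equation}\label{E:theta}
\theta(u,v)=\langle u\cup\var v,[\Sigma]\rangle,\qquad u,v\in H^1(\wh Z).
\end{equation}
Restriction to a cross-section preserves $\theta$.

\begin{proposition}\label{P:seifert}
The form $\theta$ has finite rank and satisfies $\theta(tu,v)=\theta(v,u)$. For $Z=M$ we have $\sign\theta_\alpha=\sigma_\alpha(Y,L)$ for all $\alpha\in S^1$.
\end{proposition}
\begin{proof}
It suffices to consider $Z=M$. Let $C$ be $Y$ cut open along $\Sigma$, so that $\wh M=\bigcup_k t^kC$. The lift of $\Sigma$ is the positive copy of $\Sigma$ in $\partial C$, and $t\Sigma$ is the negative copy. Duality and the boundary map give a surjection
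\[
\delta\colon H^1(C)\cong H_2(Y,\Sigma)\to H_\Sigma,
\]
with $u(c)=\lk(\delta u,c)$ for each cycle $c$ in $C$ that is null-homologous in $Y$. We apply $\delta$ to classes on $\wh M$ by restricting them. If $c$ is a relative cycle in $(\Sigma,L)$, then
\[
(\var v)(c)=\lk(\delta v,c^--c^+)=\delta v\cdot c .
\]
Thus the restriction of $\var v$ to $\Sigma$ is dual to $\delta v$, and
\begin{equation}\label{E:link}
\theta(u,v)=u((\delta v)^+)=A(\delta u,\delta v).
\end{equation}
So $\theta$ has finite rank, and $\theta(tu,v)=u((\delta v)^-)=\theta(v,u)$.

For the last assertion we may assume $\alpha\neq1$. Let $I_+$ and $I_-$ be the kernels of the maps from $H_1(\Sigma)$ to the homology of $\bigcup_{k\ge0}t^kC$ and of $\bigcup_{k<0}t^kC$. Both lie in $H_\Sigma$. By the Mayer--Vietoris sequence, $u\in H^1(C)$ extends over $\wh M$ exactly when it kills $y^-$ for all $y\in I_+$ and $y^+$ for all $y\in I_-$. Hence
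\begin{equation}\label{E:image}
\delta H^1(\wh M)=\{x\in H_\Sigma: A(I_+,x)=0=A(x,I_-)\}.
\end{equation}

Given $y_0\in I_+$, cut a bounding chain along the translates of $\Sigma$. This gives $y_1,y_2,\ldots\in I_+$, eventually zero, with $y_k^+=y_{k+1}^-$ in $H_1(C)$. Thus $A(x,y_k)=A(y_{k+1},x)$ for all $x\in H_\Sigma$. For two such sequences we get $A(y'_i,y_k)=A(y'_{i+1},y_{k+1})=\dots=0$, so $I_+$ is isotropic. We also get
\[
A_\alpha(y_k,x)=(1-\alpha)A(y_k,x)+(1-\bar\alpha)A(y_{k+1},x).
\]
By downward induction on $k$, we have $A_\alpha(I_+,x)=0$ if and only if $A(I_+,x)=0$. The same argument applies to $I_-$, with $A^T$ in place of $A$.

After complexifying, \eqref{E:image} is therefore the $A_\alpha$-orthogonal complement of $I=I_++I_-$. As a sum of two isotropic subspaces, $I$ has signature zero. For any subspace $I$ of a finite-dimensional Hermitian space, the signatures of $I$ and $I^\perp$ add up to that of the whole space. Together with \eqref{E:link}, this gives $\sign\theta_\alpha=\sign A_\alpha$.
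\end{proof}

The identity in the proposition shows that $t$ is an isometry, and that the left and right radicals of $\theta$ agree.

\begin{definition}
Let $S(Z)$ be the quotient of $H^1(\wh Z)$ by the radical, with the nonsingular form induced by $\theta$. We write $S(Y,L)=S(M)$ and $S(X,F)=S(N)$.
\end{definition}

Let $D\subset H_1(\wt M)$ be the space of classes $(\delta v)^+$, for $v\in H^1(\wh M)$. By \eqref{E:link} it is the annihilator of the radical, and $S(Y,L)$ is its dual. Hence $D$ is a finite-dimensional submodule, so it is $\Lambda$-torsion. Its elements are null-homologous in $Y$.

\section{The Levine--Tristram invariant of a surface}
We now compare $S(X,F)$ with the forms of the cross-sections. Periodicity allows us to look at one side of a cross-section only.

\begin{lemma}\label{L:half}
Every cross-section satisfies $\dim S(Y,L)\ge\dim S(X,F)$, and the forms are isometric if equality holds. Equality holds if $D\to H_1(\wt N_+)$ is injective.
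\end{lemma}
\begin{proof}
For $Z\supset M$ as above, let $U_Z$ be the image of $H^1(\wh Z)$ in $S(Y,L)$. Then $S(Z)$ is the quotient of $U_Z$ by its radical. Taking $Z=N$ proves the first sentence.

The space $U_Z$ is the annihilator of $\ker[D\to H_1(\wt Z)]$. Since $D$ has finite dimension, this kernel is the same for $N$ and for $s^{-k}N_+$ when $k$ is large. Therefore
\[
S(N)\cong S(s^{-k}N_+)\cong S(N_+).
\]
If $D$ injects into $H_1(\wt N_+)$, the last space is $S(Y,L)$.
\end{proof}

\subsection{Surgery on cross-sections}
In this subsection we consider only cross-sections for which $\wt M$ is connected. This is automatic if $L\neq\emptyset$, and otherwise it can be arranged by adding a tube that runs around a meridian of $F_\gamma$. Let $\mathcal T$ be the torsion submodule of $H_1(M;\Lambda)$. Put $d=\dim_\Q\mathcal T$, and let $r$ be the rank of $H_1(M;\Lambda)$.

A class $c\in H_2(N_+,M;\Lambda)$ with $\partial c\in\mathcal T$ lifts to $H_2(N_+;\Q(t))$, uniquely up to classes from $M$. It therefore has a self-intersection $c\cdot c\in\Q(z)$.

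\begin{lemma}\label{L:surgery}
Suppose that $x=\partial c$ is a nonzero element of $\mathcal T$, and let $q=c\cdot c$. There is a cross-section $(Y',L)$, with invariants $d'$ and $r'$, such that:
\begin{enumerate}
\item if $q=0$, then $d'<d$;
\item if $q\neq0$, then $d'=d+\deg q$;
\item if $q\ne0$, $x\in D$ and $b_2(X)=0$, then $r'-b_1(Y')=r-b_1(Y)-1$.
\end{enumerate}
If $Y$ lies in $X$ and $c$ is carried by the region between $M$ and $sM$, then $Y'$ can be chosen to lie in $X$.
\end{lemma}
\begin{proof}
After multiplying by an integer, represent $c$ by a map of a compact oriented surface into $(\wt N_+,\wt M)$, each component having boundary. Smooth $N_+$, and make the projection of the surface to $N_+$ a generic immersion. Push each double point along an arc in one sheet until it crosses $M$. This removes the double point and creates a boundary circle in the other sheet. Then join all the boundary circles by bands in $M$. Since $\wt M$ is connected, the bands can be chosen to respect the given lift. We obtain an embedded connected surface $P\subset N_+$, say of genus $g$, whose boundary is a knot $J$ and whose lift represents $c$.

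Let $Y'=(Y-J\times D^2)\cup(P\times S^1)$ be the result of pushing $Y$ across a neighborhood $P\times D^2$. The last assertion of the lemma is then clear. Write $M_0$ for the exterior of $J$ in $M$, $\mu$ for the meridian of $J$, and $\ell$ for the longitude determined by $P$. The class $\eta$ vanishes on $P\times S^1$, so the Mayer--Vietoris sequence gives
\begin{equation}\label{E:new}
H_1(M';\Lambda)\cong H_1(M_0;\Lambda)/\Lambda\ell\ \oplus\ \Lambda^{2g}.
\end{equation}

Because $x$ is torsion, $J$ has zero equivariant intersection with $H_2(M;\Lambda)$. The sequence of the pair $(M,M_0)$ therefore shows that $\mu$ generates a free submodule of $H_1(M_0;\Lambda)$, with quotient $H_1(M;\Lambda)$. The preimage of $\mathcal T$ has the form $\mathcal T_0\oplus\Lambda$ with $\mathcal T_0$ torsion, and it has a free complement of rank $r$. Write $\mu=(\mu_0,f)$. Then $f\neq0$ and $d=\dim\mathcal T_0+\deg f$.

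The curves $J$ and $\ell$ bound disjoint parallel copies of $P$. So their equivariant linking number in $M$ is $\pm q$, which means that $\ell=(\ell_0,\pm qf)$. If $q=0$, then $\ell_0\neq0$ since $\ell$ maps to $x$, and \eqref{E:new} gives $d'<\dim\mathcal T_0\le d$. If $q\ne0$, it gives
\[
d'=\dim\mathcal T_0+\deg(qf)=d+\deg q,\qquad r'=r+2g.
\]

In case (3), $J$ is rationally null-homologous in $Y$. Up to sign, its ordinary linking number with $\ell$ is the self-intersection of a class in $H_2(X_\gamma)$, which is zero. Hence $\ell=0$ in $H_1(Y-J)$, and $b_1(Y')=b_1(Y)+1+2g$.
\end{proof}

To apply this lemma we need to control $q$. When the intersection form of $N$ is nonzero, it supplies the classes that allow us to do so.

\begin{lemma}\label{L:values}
Suppose that $b_2(X)=0$ and $H_2(E;\Q(s,t))\ne0$. Then every element of $z\Q[z]$ equals $y\cdot y$ for some $y\in H_2(N;\Lambda)$.
\end{lemma}
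\begin{proof}
Let $\lambda$ be the $R$-valued intersection form of $E$. Choose handlebodies $Q$ bounded by $F$ over which $\gamma$ extends. Then $V=E\cup(Q\times S^1)$ has signature zero and maps to $T^2$ by $(\gamma,\eta)$. Over $\Q(s,t)$ the spaces $\partial E$ and $Q\times S^1$ are acyclic, so $\lambda$ becomes the nonsingular intersection form of $V$. Since $\Omega_4^{\rm Top}(T^2)=\Omega_4^{\rm Top}$, its Witt class is that of the ordinary intersection form of $V$. The latter is unimodular of signature zero, and so is Witt trivial. Thus $\lambda$ has a nonzero isotropic vector over $\Q(s,t)$.

Let $\mathcal O$ be obtained from $R=\Lambda[s^{\pm1}]$ by inverting the elements whose coefficients generate the unit ideal of $\Lambda$. Every element of $\mathcal O$ is a unit times an element of $\Lambda$, so $\mathcal O$ is a principal ideal domain. Choose a primitive isotropic vector $e$ in the free part of $H_2(E;\mathcal O)$. By duality, some class in $H_2(E,\partial E;\mathcal O)$ has intersection $1$ with $e$. The module $H_1(\partial E;\mathcal O)$ is killed by $t-1$. Hence there is $e'\in H_2(E;\mathcal O)$ with $\lambda(e,e')=t-1$.

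Clearing denominators gives $e,e'\in H_2(E;R)$ with $\lambda(e,e)=0$ and $\lambda(e,e')=(t-1)h$, where the coefficients of $h$ generate $\Lambda$. Multiply $e$ by an element of $R$ so that the coefficient of $s^0$ in $h$ becomes $1$. In $H_2(N;\Lambda)$ we then have $e\cdot e=0$ and $e\cdot e'=t-1$. The value of $e'\cdot e'$ at $t=1$ is a self-intersection in $X_\gamma$, so $e'\cdot e'\in z\Q[z]$. Finally, for $p\in\Q[z]$ the class $y=e'+\frac12(t^{-1}-1)pe$ has $y\cdot y=e'\cdot e'+zp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:min}]
The first two assertions follow from Lemma~\ref{L:half} and Proposition~\ref{P:seifert}. A connected sum with $S^2\times S^2$ changes neither $H^1(\wh N)$ nor its restriction to a cross-section that misses the summands. So it does not change $S(X,F)$.

Choose a cross-section with $d$ least and, subject to that, with $r-b_1(Y)$ least. This is possible because Milnor's sequence gives $b_1(Y)\le b_1(M)\le d+r+1$. Suppose that it is not minimal. By Lemma~\ref{L:half} there is $c\in H_2(N_+,M;\Lambda)$ with $0\ne\partial c\in D$. Any $y\in H_2(N;\Lambda)$ can be translated far to the right of $c$. Adding the translate to $c$ preserves $\partial c$ and adds $y\cdot y$ to $q=c\cdot c$.

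Suppose that $b_2(X)=0$. If $H_2(E;\Q(s,t))=0$, then the intersection form of $N$ over $\Lambda$ vanishes, and $q=0$. Otherwise Lemma~\ref{L:values} lets us remove the terms of positive degree from the polynomial part of $q\in\Q(z)$. In either case we may assume that $q=0$ or $\deg q\le0$. Lemma~\ref{L:surgery} then contradicts the choice of cross-section.

If instead there is an $S^2\times S^2$ summand away from $F$, then $y\cdot y$ takes every value in $\Q[z]$. We may then assume that $q=0$ or $\deg q<0$, and Lemma~\ref{L:surgery} lowers $d$.
\end{proof}

\subsection{Tori and higher genus}
\begin{proof}[Proof of Theorem~\ref{T:tori}]
(1) Let $\F$ be a field over which $X$ has the homology of $\sss$, and twist coefficients by $\gamma$. Then $H_2(X;\F(s))=0$. Also $H_3(X,E;\F(s))\cong H_1(F;\F(s))=0$, since $\gamma$ is nonzero on each torus. Thus $H_2(E;\F(s))=0$.

Suppose there is a ring homomorphism $\Z[\alpha^{\pm1}]\to\F$ taking $\alpha$ to $1$. By specialization, $H_2(N;\C_\alpha)$ is torsion over $\C[s^{\pm1}]$, so its intersection form vanishes. Any two cross-sections become disjoint after a translation. Lemma~\ref{L:cob}, applied to the region between them, shows that they have the same $\sigma_\alpha$. By Theorem~\ref{T:min} the common value is $\sigma_\alpha(X,F)$.

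For transcendental $\alpha$ we can take $\F=\Q$. Since signature functions are step functions, this gives equality off a finite set. If $\alpha$ is not an Alexander root, the ideal $\{g(1):g\in\Z[t^{\pm1}],\ g(\alpha)=0\}$ lies in $p\Z$ for some prime $p$. For an integral homology $\sss$ we can then take $\F=\F_p$.

If $\alpha$ is an Alexander root, Cha and Livingston \cite{cha-livingston} show that some slice knot $K\subset S^3$ has $\sigma_\alpha(K)\ne0$. A concordance from the unknot to $K$, followed by its reverse, closes up to a torus in $\sss$. Both knots are cross-sections of this torus.

It remains to find a minimal cross-section in $X$. The transcendental case shows that $H_2(E;\Q(s,t))=0$, so the intersection form of $N$ over $\Q(t)$ vanishes. Among the cross-sections that lie in $X$, choose one with $d$ least. By Lemma~\ref{L:half} it suffices to show that $\mathcal T$ injects into $H_1(\wt N_+)$. If it does not, let $k\geq 1$ be least such that a nonzero element of $\mathcal T$ bounds a class $c$ between $M$ and $s^kM$.

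Suppose that $k>1$. Cutting $c$ along $s^{k-1}M$ gives $x'\in H_1(s^{k-1}M;\Lambda)$, which bounds between $s^{k-1}M$ and $s^kM$. It is nonzero by the choice of $k$. For each $b\in H_2(s^{k-1}M;\Q(t))$ we have $x'\cdot b=\pm c\cdot b=0$. Since $\partial M$ is $\Q(t)$-acyclic, duality shows that $x'$ is torsion. Then $s^{1-k}x'$ contradicts the choice of $k$. So $k=1$. As $c\cdot c=0$, Lemma~\ref{L:surgery} gives a cross-section in $X$ with smaller $d$, a contradiction.

(2) Here $\chi(E)=-\chi(F)>0$, so $H_2(E;\Q(s,t))\neq0$. For either sign, Lemma~\ref{L:values} gives a class $y$ with $y\cdot y=\pm z$. Represent a multiple of $y$ by a connected, generically immersed surface in $N$ that lifts to $\wt N$. A regular neighborhood $U$ of this surface has second homology of rank one, with ordinary or with twisted coefficients. Since $z(1)=0$ and $z(\alpha)>0$ for $\alpha\ne1$, we have $\sign(U)=0$ and $\sign_\alpha(U)=\pm1$.

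Translate $U$ to the right of a given cross-section $Y$, and join $\partial U$ to $Y$ by a tube. By Lemma~\ref{L:cob} this changes $\sigma_\alpha$ by $\pm1$ for all $\alpha\ne1$. Start from a minimal cross-section and repeat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The form \eqref{E:theta} depends only on $X$, $\gamma$, $F$ and the pullback of $\eta$ to $N$. For a product we have $N=\R\times M$, so $S(X,F)=S(Y,L)$. Property (1) is then Proposition~\ref{P:seifert}.

Reversing $\gamma$ reverses $[\Sigma]$, and so replaces $\theta$ by $-\theta$. Reversing $X$ reverses both the cross-sections and the meridians. Then $\eta$ becomes $-\eta$ and $t$ becomes $t^{-1}$, while $[\Sigma]$ is unchanged. The new form is $-\theta(u,t^{-1}v)=-\theta(v,u)$. Transposition does not affect $\sign\theta_\alpha$, so (2) follows.

For (3), Ruberman chooses a cross-section $(Y,K)$ with $K$ a knot, and takes the $\rho$ invariant of the Seifert-framed surgery $Y_0$ on $K$. This is the signature defect of a $4$-manifold bounded by $Y_0$ over which $\eta$ extends, with the sign that gives the Levine--Tristram invariant for classical knots. By Lemma~\ref{L:cob} it equals $\sigma_\alpha(Y_0,\emptyset)$. The trace of the surgery has signature zero, and the exterior of its core disk retracts onto $Y_0$. So the same lemma gives $\sigma_\alpha(Y_0,\emptyset)=\sigma_\alpha(Y,K)$. Roots of unity of prime-power order are not Alexander roots, and (3) follows from Theorem~\ref{T:tori}(1).
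\end{proof}

\section{Examples and the range of the invariant}
We prove Theorem~\ref{T:range}. The restrictions come from the translation $s$, which acts on $S=S(X,F)$ as an isometry commuting with $t$. Two constructions of surfaces then show that there are no other restrictions.

\subsection{Restrictions on the jumps}\label{S:jumps}
Let $m(a,b)$ be the dimension of the joint generalized eigenspace of $(s,t)$ on $S\otimes\C$ with eigenvalues $(a,b)$. This function is Galois invariant. It satisfies $m(a,b)=m(a^{-1},b^{-1})$, because $s$ and $t$ are isometries. Put $m(b)=\sum_a m(a,b)$.

By Proposition~\ref{P:seifert}, the real function $\det\theta_\alpha$ is a nonzero constant times
\[
(1-\bar\alpha)^{\dim S}\det(t-\alpha).
\]
Hence $\sigma_\alpha\equiv\dim S\pmod2$ off a finite set, and the jumps occur at algebraic numbers. Comparing the signs of the determinant on the two sides of $\omega\neq1$ gives
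\begin{equation}\label{E:parity}
j(\omega)\equiv m(\omega)\pmod 2.
\end{equation}
Also $\sigma_{\bar\alpha}=\sigma_\alpha$, so $j(\pm1)=0$. This proves condition (2).

Now let $F$ be essential. Then $(\gamma,\eta)$ identifies $H_1(E;\Z)$ with $\Z^2$, and a torus in $\partial E$ maps to a generator of $H_2(\Z^2;\Z)$. The five-term exact sequence of the $\Z^2$ cover shows that $H_1(\wt N;\Z)$ has zero coinvariants. This module is finitely generated. By Nakayama's lemma it is killed by some
\begin{equation}\label{E:g}
g\in\Z[s^{\pm1},t^{\pm1}]\quad\text{with}\quad g(1,1)=1 .
\end{equation}
Thus $g(a,b)=0$ whenever $m(a,b)\ne0$. The four values $g(\pm1,\pm1)$ are odd, so no pair of eigenvalues is its own inverse. Hence $\dim S$ is even, which proves condition (1).

For (3), suppose that $\Q(\omega)/\Q(\omega+\bar\omega)$ ramifies at a prime above $2$, and that $m(\omega)$ is odd. Extend this prime to a prime $\mathfrak P$ of a Galois number field containing all the eigenvalues. The inertia group of $\mathfrak P$ contains an element $\tau$ with $\tau\omega=\omega^{-1}$. After passing to an odd power, we may assume that the order of $\tau$ is a power of $2$.

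The permutation $a\mapsto\tau(a)^{-1}$ has $2$-power order and preserves $m(a,\omega)$. It therefore fixes some $a$ with $m(a,\omega)\neq0$. Since $\tau$ preserves the valuation and $\tau a=a^{-1}$, the element $a$ is a unit at $\mathfrak P$. Since $\tau$ acts trivially on the residue field, $a^2\equiv1$, and so $a\equiv1\pmod{\mathfrak P}$. The same holds for $\omega$. Then $0=g(a,\omega)\equiv g(1,1)=1$, which is impossible. With \eqref{E:parity}, this proves (3).

\subsection{Periodic knots}\label{S:periodic}
The signature functions of smooth essential surfaces form a group, and those of smooth essential tori form a subgroup. Negatives come from reversing orientation. To add two functions, choose a simple closed curve on each surface on which $\gamma$ is $1$. Remove neighborhoods $S^1\times(B^3,B^1)$ of these curves and glue. The result is an essential surface in a homology $\sss$, and is a torus if both summands are. Its space $\wh N$ is the union of those of the summands along a contractible set, and it has a cross-section that is a connected sum. By \eqref{E:link}, its form is the orthogonal sum.

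The next examples are mapping tori of periodic knots, as in \cite[\S4]{ruberman}.

\begin{lemma}\label{L:periodic}
Let $n\ge1$, and let $p\in\Z[s^{\pm1},t^{\pm1}]$ satisfy $\bar p=p$ and $p(1,1)=1$. There is a smooth essential torus with
\[
\sigma_\alpha=\sum_{\zeta^n=1}\bigl(\sign p(\zeta,\alpha)-\sign p(\zeta,1)\bigr).
\]
\end{lemma}
\begin{proof}
Let $U\cup U'$ be a Hopf link with meridians $t$ and $s$. Start with a small unknot in its complement, add self-clasps along suitable loops, and adjust the framing. This gives a null-homotopic framed knot $J$ with equivariant self-linking $p$.

Pass to the $n$-fold cover of $S^3$ branched along $U'$, and do surgery on the $n$ lifts of $J$. We obtain a manifold $Y$ with a periodic map that preserves the preimage $K$ of $U$. The coinvariants of $H_1(Y;\Z)$ are $\Z/p(1,1)=0$. So the mapping torus of $(Y,K)$ is an essential torus in a homology $\sss$. Here $N=\R\times M$, so its invariant is $\sigma_\alpha(Y,K)$.

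Apply Lemma~\ref{L:cob} to the trace of the surgery. The twisted intersection form is a circulant matrix with eigenvalues $p(\zeta,\alpha)$, and the ordinary form has eigenvalues $p(\zeta,1)$.
\end{proof}

For algebraic $\omega\in S^1-\{\pm1\}$, let $f_\omega$ be its primitive integral minimal polynomial, written as a symmetric Laurent polynomial.

\begin{proposition}\label{P:even}
Suppose that $\phi$ satisfies conditions (1) and (2) of Theorem~\ref{T:range}, and that $f_\omega(1)$ is odd whenever $j(\omega)$ is odd. Then $\phi$ is realized by a smooth essential torus.
\end{proposition}
\begin{proof}
If $f_\omega(1)$ is odd, choose the sign of $f_\omega$ so that $f_\omega(1)=1-4k$ with $k\in\Z$. Apply Lemma~\ref{L:periodic} to $p=f_\omega(t)+k(2+s+s^{-1})$, with $n=2$ and with $n=1$. The difference of the two functions is $\sign f_\omega(\alpha)-\sign f_\omega(1)$. Its half-jumps are odd exactly at the conjugates of $\omega$ on $S^1$. Subtracting such functions, we may assume that $j$ is everywhere even. It then suffices to realize the constant $2$ and, for each algebraic $\omega$, four times the indicator function of the arc from $\bar\omega$ through $1$ to $\omega$.

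Let $\zeta=e^{\pi i/3}$, and let $h\in\Q(\zeta)[t^{\pm1}]$ be nonzero and real on $S^1$. A positive multiple of $h$ equals $h_0(\zeta,t)$ for some symmetric $h_0\in\Z[s^{\pm1},t^{\pm1}]$. Put $\Phi=s^2-s+1$ and $\Psi=(s^6-1)/\Phi$. Lemma~\ref{L:periodic}, with $n=6$ and $p=\Phi\bar\Phi+\Psi\bar\Psi h_0$, realizes
\[
\sign h(\alpha)+\sign h(\bar\alpha)-2\sign h(1).
\]
Taking $h=z$ gives the constant $2$. Hence $\chi(\alpha)+\chi(\bar\alpha)$ is realized for every $\chi$ in the ring $\mathcal R$ additively generated by the functions $\sign h$.

The points of $\Q(\zeta)\cap S^1$ are dense in $S^1$. If an arc $I$ has such endpoints, the equation of its chord is an admissible $h$, so $2\cdot1_I\in\mathcal R$. Choose $I$ to contain $\omega$ in its interior and no other root of $f_\omega$. Then $2\cdot1_I(1+\sign f_\omega)$ is four times the indicator function of an arc from $\omega$ to an endpoint of $I$. By adding or subtracting $4\cdot1_{I'}$ for a second such arc $I'$, we can move that endpoint to $1$. This gives the required $\chi$.
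\end{proof}

\subsection{Surfaces of higher genus}
Fix an algebraic $\omega\in S^1-\{\pm1\}$ such that $\K=\Q(\omega)$ is unramified over $\Q(\omega+\bar\omega)$ at all primes above $2$. We first choose an eigenvalue for $s$.

\begin{lemma}\label{L:arith}
There are $a\in\K$ with $a\bar a=1$ and $g$ as in \eqref{E:g} such that $g(a,\omega)=0$.
\end{lemma}
\begin{proof}
The primes $\mathfrak p$ of $\K$ with $v_{\mathfrak p}(\omega-1)>0$ form a finite set that is closed under conjugation. By weak approximation, choose $c\in\K^\times$ with the following behavior at each of them.
\begin{itemize}
\item If $\mathfrak p\neq\bar{\mathfrak p}$, then $v_{\mathfrak p}(c)\neq v_{\bar{\mathfrak p}}(c)$.
\item If $\mathfrak p$ is inert, then $c$ is a unit whose residue is not fixed by conjugation.
\item If $\mathfrak p$ is ramified, and hence odd, then $c$ is a uniformizer. In this case $c/\bar c\equiv-1$.
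\end{itemize}
For $a=c/\bar c$, no prime has both $v_{\mathfrak p}(a-1)>0$ and $v_{\mathfrak p}(\omega-1)>0$. Every maximal ideal of $\Z[a^{\pm1},\omega^{\pm1}]$ is the center of a valuation of $\K$. So $a-1$ and $\omega-1$ generate the unit ideal of this ring, which gives $g$.
\end{proof}

\begin{proposition}\label{P:odd}
There is a smooth essential surface for which $j$ is odd exactly at the conjugates of $\omega$ on $S^1$.
\end{proposition}
\begin{proof}
Let $\Pi=\K\rtimes\Z^2$, where $s$ acts by $a$ and $t$ by $\omega$. A \emph{coloring} of a surface is a homomorphism $\psi\colon\pi_1(E)\to\Pi$ that lifts $(\gamma,\eta)$. It induces a module map $H_1(\wt N;\Z)\to\K$, and so a map from $\K^\vee=\operatorname{Hom}_\Q(\K,\Q)$ to $H^1(\wt N)$. Call $\psi$ \emph{nonsingular} if $\theta$ pulls back to a nonsingular form on $\K^\vee$.

\emph{Step 1: some surface in $\sss$ has a nonsingular coloring.} We use a Pontryagin--Thom construction of the kind that classifies branched coverings \cite{brand}. Let $B\K$ be the functorial classifying space of the additive group $\K$. Its integral homology in degree $i>0$ is $\bigwedge^i_\Q\K$. Let $\mathcal A$ be the mapping torus of $\omega$ on $B\K$, with a disk attached to the circle through the base point. The group $\K^\times$ acts on $\mathcal A$, fixing the disk.

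Since $\omega\ne1$, the space $\mathcal A$ is simply connected. By the Wang sequence, $H_2(\mathcal A;\Z)$ is a quotient of $\bigwedge^2\K$, and there is an exact sequence
\[
\textstyle\bigwedge^3\K\to H_3(\mathcal A;\Z)\to(\bigwedge^2\K)^\omega\to0 .
\]
The reduced integral homology groups of $\mathcal A$ are rational vector spaces, and hence so are its homotopy groups. Whitehead's exact sequence \cite{whitehead} reads
\[
\operatorname{Sym}^2H_2(\mathcal A)\to\pi_3(\mathcal A)\to H_3(\mathcal A)\to0.
\]
We obtain a $\K^\times$-equivariant surjection $\pi_3(\mathcal A)\to(\bigwedge^2\K)^\omega$. Let $u$ denote the action of $2\in\K^\times$. Then $(u-8)(u-16)$ kills the kernel, while $u=4$ on the target. So the surjection has an equivariant section.

The alternating form $\operatorname{tr}_{\K/\Q}((\omega-\bar\omega)x\bar y)$ is nonsingular and invariant under $a$ and $\omega$. Let $\beta\in\bigwedge^2\K$ be its inverse. The section sends $\beta$ to the class of a map $S^3\to\mathcal A$ that is homotopic to its composition with $a$. This map extends to a map, over $S^1$, from $\sss$ to the mapping torus of $a$ on $\mathcal A$. That mapping torus is $B\Pi\cup(S^1\times D^2)$.

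The transverse preimage of $S^1\times0$ is a smooth colored surface $F\subset\sss$. For the cross-section $S^3$ we get an equivariant map $\wh M\to B\K$ that sends $L$ to the base point. By naturality of the connecting homomorphism, it sends $[\Sigma]$ to $\pm\beta$. The pullback of $\theta$ to $\K^\vee$ is thus $\pm\beta(\,\cdot\,,(t-1)\,\cdot\,)$, which is nonsingular. In particular $F$ is nonempty.

\emph{Step 2: two modifications.} Suppose that a coloring extends over the exterior of a cobordism of pairs. Then $\var$ and the classes coming from $\K^\vee$ extend too, and the classes $[\Sigma]$ of the two ends are homologous. So the form on $\K^\vee$ is the same at both ends. The following operations therefore preserve nonsingularity. We conjugate $\psi$ so that a meridian $\mu$ maps to $t$, and we fix a loop $\nu$ whose image in $\Z^2$ is $s$.

(a) Given $x\in\K$, take a connected sum with $\sss$ away from $F$, and send the new generator $w$ to $x$. Writing $g=\sum g_{ik}s^it^k$, do surgery on a loop representing
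\[
\prod_{i,k}(\nu^i\mu^kw\mu^{-k}\nu^{-i})^{g_{ik}}.
\]
This loop maps to $g(a,\omega)x=0$, so the coloring extends. It is homologous to $w$, so the new manifold has first homology $\Z$ and Euler characteristic zero. It is thus a homology $\sss$, and $x$ now lies in the image of $\psi$. In this way any finite subset of $\Pi$ can be added to the image.

(b) Attach a tube to $F$ along an arc, compatibly with the orientations. The group of the new exterior, and of the exterior of the trace, is obtained by identifying the meridians at the two ends of the arc. The coloring extends if these meridians have the same image.

\emph{Step 3: making the surface essential.} Since $\omega-1$ is invertible, every element of $\Pi$ lying over $t\in\Z^2$ is conjugate to $t$. By (a), we may assume that the image of $\psi$ contains $s$, together with elements that conjugate the image of a meridian of each component to $t$. By (b) we can then join all the components. Add one more tube along a loop that maps to $s$. The surface is now essential.

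The kernel of $H_1(\wt N;\Z)\to\K$ is a finitely generated module. Its generators are represented by loops $w$ with $\psi(w)=1$. Attach a tube along each, which imposes the relation $[w,\mu]=1$. The new kernel is killed by $t-1$. So $S(X,F)$ contains $\K^\vee$, and $t$ acts trivially on the quotient. The eigenvalues of $t$ other than $1$ are therefore the conjugates of $\omega$, each with multiplicity one. Now apply \eqref{E:parity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:range}]
Necessity was proved in Section~\ref{S:jumps}. Suppose that $\phi$ satisfies (1)--(3). For each Galois orbit on which $j$ is odd, subtract the function given by Proposition~\ref{P:odd}. The remainder has $j$ even everywhere, so it is realized by Proposition~\ref{P:even}. The sum of these surfaces realizes $\phi$.

Finally, if $f\in\Z[t]$ has $f(\omega)=0$ and $f(1)$ odd, then $f_\omega(1)$ is odd by Gauss's lemma. So the statement about tori is Proposition~\ref{P:even}.
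\end{proof}

\end{document}
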